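\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[ADM angular momentum in flat spacetime]{A short proof that slices of the Minkowski spacetime can have non-zero ADM angular momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Huang, Wang, and Yau found asymptotically flat slices of the Minkowski spacetime whose ADM energy-momentum vanishes while their ADM angular momentum is finite and non-zero. We obtain this result in a few lines, with the same decay rates and any prescribed angular momentum, by twisting the coordinates on a spherically symmetric slice. The argument also works in the Schwarzschild spacetime. We further reduce their original example, in the standard coordinates, to two one-dimensional integrals, and include short proofs of their other results.
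\end{abstract}

\maketitle

\section{Introduction}

The energy-momentum of Arnowitt, Deser, and Misner \cite{ADM} vanishes for asymptotically flat slices of the Minkowski spacetime. The companion flux integrals for the angular momentum and the center of mass \cite{RT, BO} carry an extra power of the radius and are less well behaved. They converge under the parity condition of Regge and Teitelboim \cite{RT}, and may diverge without it \cite{Huang, CN}. Other conditions that make the angular momentum finite are due to Ashtekar and Hansen \cite{AH} and to Chru\'sciel \cite{Chrusciel}.

Chen, Huang, Wang, and Yau \cite{CHWY} discovered that these integrals can converge to a non-zero value even in flat spacetime; see also the survey \cite{Wang}. The purpose of this note is to give a simpler proof. We first fix the terminology and state their results.

Let $(M,g,k)$ be a three-dimensional initial data set, with conjugate momentum $\pi=k-(\tr_gk)g$, mass density $\mu=\frac12(R_g-|k|_g^2+(\tr_gk)^2)$, and current density $\Div_g\pi$. We write $u=O_l(r^a)$ if $\partial^iu=O(r^{a-i})$ for $0\le i\le l$, and similarly for $o_l$. For tensors this refers to Cartesian components.

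\begin{defi}
The data are asymptotically flat if the complement of a compact set is a finite union of ends, each with a chart onto the exterior of a ball in $\mathbb R^3$ in which
\[
g=\delta+O_2(r^{-q}),\qquad k=O_1(r^{-p}),\qquad |\mu|+|\Div_g\pi|=O(r^{-3-\epsilon})
\]
for some $q>\frac12$, $p>\frac32$, and $\epsilon>0$.
\end{defi}

The following theorems are from \cite{CHWY} and are numbered as there. The main one is Theorem~\ref{T2}.

\begin{THM}\label{T1}
Suppose that asymptotically flat data satisfy $\Div_g\pi=O(r^{-4-\epsilon})$ for some $\epsilon>0$, and
\[
\pi=r^{-p}\bar\pi+r^{-3}\pi^{(-3)}+o_1(r^{-3}),\qquad \tfrac32<p<3,
\]
where the components of $\bar\pi$ and $\pi^{(-3)}$ depend only on $x/r$. Then the ADM angular momentum converges.
\end{THM}

\begin{THM}\label{T2}
The Minkowski spacetime contains asymptotically flat spacelike hypersurfaces whose ADM energy-momentum vanishes and whose ADM angular momentum converges to a non-zero vector.
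\end{THM}

\begin{THM}\label{T3}
Theorem~\ref{T2} also holds with the Beig--\'O~Murchadha--Regge--Teitelboim (BORT) center of mass in place of the angular momentum.
\end{THM}

\begin{THM}\label{T4}
The Schwarzschild spacetime of mass $m>0$ contains asymptotically flat spacelike hypersurfaces with ADM energy-momentum $(m,0,0,0)$ and finite ADM angular momentum exceeding $m$.
\end{THM}

In \cite{CHWY}, the angular momentum in Theorem~\ref{T2} is a third-order effect. The momentum tensor of a graph $t=r^{1/3}A(x/r)$ is expanded to cubic order in $A$, the flux is rewritten with the Hodge operator of $S^2$, and the result is evaluated for a suitable quartic $A$ by recursion formulae for spherical moments.

Our proof needs none of these steps. On a spherically symmetric slice one has $\pi=\alpha(r)\,dr^2+\beta(r)\,g$, so the angular momentum integrand for a rotation field $Y$ is $\beta\,g(Y,\partial_r)$. Turn each coordinate sphere about the axis of $Y$ through an angle $\psi(r)$. The integrand becomes exactly $\beta\psi'|Y|^2$, and $\psi$ is ours to choose. This gives every value of the angular momentum, with zero center of mass and with the decay rates $q=\frac43$, $p=\frac53$ of \cite{CHWY}. The whole proof is in Section~\ref{sec:twist}.

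The example of \cite{CHWY} has a feature that Theorem~\ref{T2} does not ask for: its chart is the standard one of a graph. So that nothing is lost, we give an independent short treatment of that example too. It starts from the same cubic term as \cite{CHWY}, but integration by parts reduces the angular momentum to a multiple of $\int_0^{2\pi}b'(\phi)^3\,d\phi$, where $b$ is the profile of $A$ along a circle of latitude.

That angular momentum is sensitive to the asymptotic chart is an old theme, known as the supertranslation ambiguity \cite{RT, AH, Chrusciel}. Our twist is analogous to the radial coordinate change by which Denisov and Solov'ev \cite{DS} gave Euclidean space a non-zero energy at the excluded rate $q=\frac12$. The exponent $\frac13$ is taken from \cite{CHWY}, and graph functions containing a power of $r$ are also used to violate the parity condition in the work surveyed in \cite[Section 3.1]{CM}. Our proof of Theorem~\ref{T1} uses the leading order of the momentum constraint, as \cite{CHWY} does, with a scaling argument in place of the calculation on $S^2$. The proof of Theorem~\ref{T3} is essentially that of \cite{CHWY} and is included for completeness.

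Section~\ref{sec:def} recalls the flux integrals, and Section~\ref{sec:finite} proves Theorem~\ref{T1}, which is not used later. Theorems~\ref{T2} and~\ref{T3} are proved in Section~\ref{sec:Mink}, and Theorem~\ref{T4} in Section~\ref{sec:Schw}.

\section{The ADM and BORT integrals}\label{sec:def}

In a given chart, let $n=x/r=\partial_r$, let $d\sigma_0$ be the Euclidean area measure of $S_r=\{|x|=r\}$, and let $Y_i=\partial_i\times x$. The letter $Y$ denotes any of these rotation fields.

\begin{defi}[\cite{ADM, RT, BO}, normalized as in \cite{CHWY}]\label{def:flux}
Put $h=g-\delta$ and $U=\sum_{j,l}(\partial_lh_{jl}-\partial_jh_{ll})n^j$. The energy, linear momentum, center of mass, and angular momentum are the limits as $r\to\infty$
\begin{align*}
E&=\lim\frac1{16\pi}\int_{S_r}U\,d\sigma_0,\qquad
P_i=\lim\frac1{8\pi}\int_{S_r}\pi(\partial_i,n)\,d\sigma_0,\\
C^i&=\lim\frac1{16\pi}\int_{S_r}\big(x^iU-h(\partial_i,n)+n^i\tr_\delta h\big)\,d\sigma_0,\\
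J(Y)&=\lim\frac1{8\pi}\int_{S_r}\pi(Y,n)\,d\sigma_0.
\end{align*}
We write $J=(J(Y_1),J(Y_2),J(Y_3))$.
\end{defi}

Two facts follow at once.
\begin{itemize}
\item[(a)] A term $O_1(r^{-4/3})$ in $g$ does not contribute to $E$.
\item[(b)] If $g_{ij}$ and $\pi_{ij}$ are even in $x$, then $P=C=0$, because the integrands are odd.
\end{itemize}

\section{Finiteness of the angular momentum}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $T=r^{-p}\bar\pi$. Its Euclidean divergence is homogeneous of degree $-1-p$. Since $p<3$, we also have
\[
\Div_\delta T=\Div_g\pi+O(r^{-1-p-q})+O(r^{-4})=o(r^{-1-p}).
\]
Hence $\Div_\delta T=0$. As $T$ is symmetric and $Y$ is a Euclidean Killing field, $T(Y,\cdot)$ is divergence-free, so its flux through $S_r$ is independent of $r$. By homogeneity this flux is a multiple of $r^{3-p}$, so it is zero. Therefore $J(Y)=\frac1{8\pi}\int_{S_1}\pi^{(-3)}(Y,n)\,d\sigma_0$.
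\end{proof}

\section{Slices of the Minkowski spacetime}\label{sec:Mink}

We use graphs $t=f$, where $f=r^sA(n)$ for large $r$, $s\in\{0,\frac13\}$, and $A\in C^\infty(S^2)$. To fill in the interior, multiply $r^sA$ by $\chi(r/R)$, where $\chi$ is smooth, $\chi=0$ on $[0,1]$, and $\chi=1$ on $[2,\infty)$. The Euclidean gradient $Df$ is then uniformly $O(R^{s-1})$, so for large $R$ the graph is smooth, complete, and spacelike. The Gauss and Codazzi equations give $\mu=0$ and $\Div_g\pi=0$.

In the \emph{standard chart}, given by projection to $\{t=0\}$,
\begin{equation}\label{graph}
g=\delta-df\otimes df,\qquad k=W D^2f,\qquad W=(1-|Df|^2)^{-1/2}.
\end{equation}
In particular,
\begin{equation}\label{decay}
g=\delta+O_2(r^{-4/3}),\qquad \pi=D^2f-(\Delta f)\delta+O_1(r^{-3}).
\end{equation}

\subsection{Angular momentum in a twisted chart}\label{sec:twist}

Theorem~\ref{T2} is the case $j\ne0$ of the following statement.

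\begin{theorem}\label{twist}
Let $(r,\theta,\phi_0)$ be the standard polar coordinates on the end of the slice $t=r^{1/3}$. Given $j\in\mathbb R$, let $x$ be the Cartesian chart with polar coordinates $(r,\theta,\phi)$, where
\[
\phi=\phi_0-\psi(r),\qquad \psi(r)=\tfrac{81}{4}\,j\,r^{-4/3}.
\]
In this chart $g=\delta+O_2(r^{-4/3})$, $k=O_1(r^{-5/3})$, and
\[
E=0,\qquad P=C=0,\qquad J=(0,0,j).
\]
\end{theorem}

\begin{proof}
By spherical symmetry there are functions $a,\alpha,\beta$ of $r$ such that
\[
g=a\,dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi_0^2),\qquad \pi=\alpha\,dr^2+\beta\,g.
\]
By \eqref{decay}, $a=1+O_2(r^{-4/3})$ and $\alpha,\beta=O_1(r^{-5/3})$. Evaluating $\pi$ on a unit vector tangent to $S_r$ gives
\[
\beta\sim f'/r-\Delta f=-\tfrac19r^{-5/3}.
\]

The change of chart rotates each sphere rigidly, so it is a diffeomorphism. From now on $\delta$, $n$, and $Y_i$ refer to the new chart. Let $\eta=r^2\sin^2\theta\,d\phi=x^1dx^2-x^2dx^1$ be the Euclidean dual of $Y_3$. Substituting $d\phi_0=d\phi+\psi'dr$, we get
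\begin{equation}\label{twisted}
g=\delta+\big(a-1+\psi'^2|Y_3|^2\big)\,dr^2+\psi'\,(dr\otimes\eta+\eta\otimes dr).
\end{equation}
Since $\psi'=-27j\,r^{-7/3}$, this gives $g=\delta+O_2(r^{-4/3})$. Hence $\pi=\alpha\,dr^2+\beta g$ and $k$ are $O_1(r^{-5/3})$. The components of $g$ and $\pi$ are even, so $E=0$ and $P=C=0$ by (a) and (b).

Finally, $dr(Y_i)=0$, so \eqref{twisted} yields
\[
\pi(Y_i,n)=\beta\,g(Y_i,n)=\beta\psi'\;Y_i\cdot Y_3.
\]
The mean of $Y_i\cdot Y_3=r^2\delta_{i3}-x^ix^3$ over $S_r$ is $\frac23r^2\delta_{i3}$. Thus
\[
J(Y_i)=\tfrac13\,\delta_{i3}\lim_{r\to\infty}r^4\beta\psi'=j\,\delta_{i3}.\qedhere
\]
\end{proof}

\begin{remark}
The slice does not depend on $j$, and any two of these charts differ by $O(r^{-1/3})$. In \cite[Section 1]{CHWY} it is left unclear whether $J$ obeys the expected transformation law without the parity condition. Theorem~\ref{twist} shows that in general it does not, even for coordinate changes that tend to the identity.
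\end{remark}

\subsection{Angular momentum in the standard chart}\label{sec:standard}

We next recover the explicit example of \cite[Theorem 4.1]{CHWY}. Let $\tilde\nabla$ and $\tilde\Delta$ be the gradient and Laplacian of the unit sphere. Rotations preserve area, so $\int_{S_r}Yu\,d\sigma_0=0$ for every smooth function $u$.

\begin{theorem}\label{standard}
In its standard chart, the slice $t=r^{1/3}A$ has $E=0$ and
\begin{equation}\label{J}
J(Y)=-\frac1{16\pi}\int_{S^2}|\tilde\nabla A|^2\,YA .
\end{equation}
If $A=n^1(n^2)^3$, then $P=C=0$ and $J=(0,0,\frac2{231})$.
\end{theorem}

\begin{proof}
The claims about $E$, $P$, and $C$ follow from (a) and (b). By homogeneity, $f_r=\frac f{3r}$ and $D^2f(n,\cdot)=-\frac2{3r}df$. Hence \eqref{graph} gives
\begin{equation}\label{cubic}
\pi(Y,n)=\frac{Yf}{3r}\,(f\tr_gk-2W)
=-\frac{2}{3r}Yf+\frac{Yf}{3r}\big(f\Delta f-|Df|^2\big)+O(r^{-3}).
\end{equation}
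The first term integrates to zero, and the second is homogeneous of degree $-2$. For the function $r^{1/3}A$, the last parenthesis equals $A\tilde\Delta A-|\tilde\nabla A|^2+\frac13A^2$ at $r=1$, and $\int_{S^2} A^2\,YA=0$. Writing $I$ for the integral in \eqref{J}, we obtain
\[
24\pi J(Y)=\int_{S^2}A\,(YA)\,\tilde\Delta A-I
=-2I-\frac12\int_{S^2}A\,Y|\tilde\nabla A|^2=-\frac32I.
\]
Here we integrated by parts twice, and used $2\tilde\nabla A\cdot\tilde\nabla(YA)=Y|\tilde\nabla A|^2$, which holds because $Y$ is Killing. This proves \eqref{J}.

Now let $A=n^1(n^2)^3=b(\phi)\sin^4\theta$, so that $b=\cos\phi\sin^3\phi$ and $b'=\frac12(\cos2\phi-\cos4\phi)$. For $Y_1$ and $Y_2$ the integrand of $I$ is odd in $n^3$. For $Y_3=\partial_\phi$ it is $A_\theta^2A_\phi+A_\phi^3/\sin^2\theta$, and the first term drops out because $\int_0^{2\pi}b^2b'\,d\phi=0$. In $b'^3$, only the term $-\frac38\cos^22\phi\cos4\phi$ has non-zero mean. Therefore
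\[
J(Y_3)=-\frac1{16\pi}\int_0^\pi\sin^{11}\theta\,d\theta\int_0^{2\pi}b'^3\,d\phi
=\frac1{16\pi}\cdot\frac{512}{693}\cdot\frac{3\pi}{16}=\frac2{231}.\qedhere
\]
\end{proof}

\begin{remark}
Definition~\ref{def:flux} uses the Euclidean normal and area of $S_r$. One may instead use the normal $\nu$ and area $d\sigma_g$ defined by $g$, and \cite{CHWY} remarks that the limit can still be non-zero. This modified flux vanishes in Theorem~\ref{twist}, but in Theorem~\ref{standard} it is exactly one third of \eqref{J}. Indeed, by \eqref{graph} the shape operator is $D(WDf)$ and $\sqrt{\det g}=W^{-1}$. Since $g(Y,\nu)=0$,
\[
\pi(Y,\nu)\,d\sigma_g=W^{-1}\,n\cdot Y(WDf)\,d\sigma_0=\frac{f\,Y\log W-2Yf}{3r}\,d\sigma_0 .
\]
The integral over $S_r$ is $-\frac1{3r}\int_{S_r}(Yf)\log W\,d\sigma_0$, which tends to $-I/6$.
\end{remark}

\subsection{Center of mass}

\begin{proof}[Proof of Theorem~\ref{T3}]
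Take $f=A(n)$ for large $r$, in the standard chart. Then $E=0$ by (a). The tensor $D^2f-(\Delta f)\delta$ is divergence-free on all of $\mathbb R^3$, so $P=0$ by \eqref{decay}. Homogeneity gives $f_r=0$ and $D^2f(n,\cdot)=-df/r$. Thus $\pi(Y,n)=-Yf/r+O(r^{-3})$, and $J=0$. For $h=-df\otimes df$, the same identities give
\[
U=D^2f(n,Df)-f_r\Delta f=-|Df|^2/r,\qquad h(\cdot,n)=0,\qquad \tr_\delta h=-|Df|^2.
\]
Hence $C^i=-\frac1{8\pi}\int_{S^2}n^i|\tilde\nabla A|^2$.

Following \cite{CHWY}, let $A=u+uv$ with $u=n^1$ and $v=n^2$. Then $|\tilde\nabla A|^2=(1+v)^2+u^2-(u+2uv)^2$, whose odd part is $2v-4u^2v$. The means of $v^2$ and $u^2v^2$ over $S^2$ are $\frac13$ and $\frac1{15}$, so $C=(0,-\frac15,0)$.
\end{proof}

\section{Slices of the Schwarzschild spacetime}\label{sec:Schw}

Write the exterior metric as $-V\,dt^2+\bar g$, where $V=1-2m/r$ and $\bar g=\delta+(V^{-1}-1)\,dr^2$. The energy of $\bar g$ is $m$. We cut off $f=r^{1/3}A$ as before, with $R>2m$ large. The graph $t=f$ is then spacelike and continues inward as the static slice. All quantities below refer to the end on which $t=f$.

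Theorem~\ref{T4} follows from the next statement by taking $j>m$. It also follows in the standard chart, by taking for $A$ a large multiple of $n^1(n^2)^3$.

\begin{theorem}
Theorems~\ref{twist} and~\ref{standard} hold in the Schwarzschild spacetime, with $g=\bar g+O_2(r^{-4/3})$ and $E=m$, and with the same values of $P$, $C$, and $J$.
\end{theorem}

\begin{proof}
The induced metric is $g=\bar g-V\,df\otimes df$. Put $w=(V^{-1}-|df|_{\bar g}^2)^{1/2}$. Then $wk$ is the restriction to the graph of the spacetime Hessian of $f-t$. The non-zero Christoffel symbols involving $t$ are $\Gamma^t_{tr}=m/(r^2V)$ and $\Gamma^r_{tt}=mV/r^2$. So, with $\bar\nabla$ the connection of $\bar g$,
\begin{equation}\label{kS}
wk=\bar\nabla^2f+\frac m{r^2V}(dr\otimes df+df\otimes dr)-\frac{mV}{r^2}f_r\,df\otimes df.
\end{equation}
In particular, $k=D^2f+O_1(r^{-8/3})$ and $\tr_gk=\Delta f+O_1(r^{-8/3})$.

For $A=1$ we therefore still have $\alpha,\beta=O_1(r^{-5/3})$ and $\beta\sim-\frac19r^{-5/3}$, while $a=V^{-1}+O_2(r^{-4/3})$. The proof of Theorem~\ref{twist} applies, and (a) now gives $E=m$.

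In the standard chart, (a) and (b) again determine $E$, $P$, and $C$. Since $\bar\nabla_Y\partial_r=Y/r$, we have $\bar\nabla^2f(Y,n)=Yf_r-Yf/r=-\frac2{3r}Yf$. Also
\[
w^{-1}=V^{1/2}+\tfrac12|Df|^2+O(r^{-7/3}),\qquad g(Y,n)=-\frac{Vf}{3r}\,Yf.
\]
With \eqref{kS}, these give
\[
\pi(Y,n)=V^{1/2}\Big(\frac m{r^2V}-\frac2{3r}\Big)Yf+\frac{Yf}{3r}\big(f\Delta f-|Df|^2\big)+O(r^{-3}).
\]
The first term integrates to zero over $S_r$, and the rest agrees with \eqref{cubic}. Hence $J$ is again given by \eqref{J}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} R. Arnowitt, S. Deser, and C. W. Misner, \emph{The dynamics of general relativity}, in: Gravitation: An Introduction to Current Research, Wiley, 1962, 227--265.

\bibitem{AH} A. Ashtekar and R. O. Hansen, \emph{A unified treatment of null and spatial infinity in general relativity. I}, J. Math. Phys. \textbf{19} (1978), 1542--1566.

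\bibitem{BO} R. Beig and N. \'O Murchadha, \emph{The Poincar\'e group as the symmetry group of canonical general relativity}, Ann. Physics \textbf{174} (1987), 463--498.

\bibitem{CM} C. Cederbaum and J. Metzger, \emph{Geometrically defined asymptotic coordinates in General Relativity}, arXiv:2604.07168.

\bibitem{CN} C. Cederbaum and C. Nerz, \emph{Explicit Riemannian manifolds with unexpectedly behaving center of mass}, Ann. Henri Poincar\'e \textbf{16} (2015), 1609--1631; arXiv:1312.6391.

\bibitem{CHWY} P.-N. Chen, L.-H. Huang, M.-T. Wang, and S.-T. Yau, \emph{On the validity of the definition of angular momentum in general relativity}, Ann. Henri Poincar\'e \textbf{17} (2016), 253--270; arXiv:1401.0597.

\bibitem{Chrusciel} P. T. Chru\'sciel, \emph{On angular momentum at spatial infinity}, Classical Quantum Gravity \textbf{4} (1987), L205--L210.

\bibitem{DS} V. I. Denisov and V. O. Solov'ev, \emph{The energy determined in general relativity on the basis of the traditional Hamiltonian approach does not have physical meaning}, Theoret. and Math. Phys. \textbf{56} (1983), 832--841.

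\bibitem{Huang} L.-H. Huang, \emph{Solutions of special asymptotics to the Einstein constraint equations}, Classical Quantum Gravity \textbf{27} (2010), 245002; arXiv:1002.1472.

\bibitem{RT} T. Regge and C. Teitelboim, \emph{Role of surface integrals in the Hamiltonian formulation of general relativity}, Ann. Physics \textbf{88} (1974), 286--318.

\bibitem{Wang} M.-T. Wang, \emph{Limits of quasi-local angular momentum on an isolated gravitating system}, arXiv:2010.14059.

\end{thebibliography}

\end{document}
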